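\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Approximation of Conformal Metrics by Detours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, with smaller constants, of Taupin's theorem on the approximation of a conformal metric over a set of positive reach by shortest paths in a ball graph. The original proof bounds the reach of conformal geodesics, then moves the vertices of an inscribed polygon onto the point cloud. We instead insert points of the cloud between the vertices and delete the vertices afterwards. Both operations have a second-order cost along any path, so neither the regularity nor the existence of geodesics is needed. For $n$ random points on a domain of intrinsic dimension $d$, the same argument improves the rate $(\log(n)/n)^{1/d}$ to $(\log(n)/n)^{1/(d-1/2)}$, which meets the known minimax lower bound up to the logarithmic factor.
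\end{abstract}

\section{Introduction}

This paper is about recovering a weighted shortest-path distance on a subset of $(\RR^N,\|\cdot\|)$ from finitely many of its points. Our aim is an elementary proof of the approximation theorem of Taupin \cite[Theorem~3.5]{taupin}, whose setting we keep.

\begin{definition}
Let $M\subset\RR^N$ be closed and path-connected, and let $f:\RR^N\to[\fmin,\infty)$ be $\kappa$-Lipschitz, with $\fmin>0$. The \emph{conformal length} of a Lipschitz path $\gamma$ in $\RR^N$ and the \emph{conformal distance} between $x,y\in M$ are
\[
  |\gamma|_f=\int f(\gamma(t))\,\|\dot\gamma(t)\|\dd t
  \qquad\text{and}\qquad
  D_{M,f}(x,y)=\inf_\gamma|\gamma|_f~,
\]
where the infimum runs over the Lipschitz paths that join $x$ to $y$ inside $M$.
\end{definition}

We assume throughout that the reach $\tau_M$ is positive. This is the largest $\tau\in[0,\infty]$ such that every $z$ with $d(z,M)<\tau$ has a single nearest point $\pi(z)$ in $M$. We write $\lambda=\kappa/\fmin$ and fix a real number $T>0$ such that
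\begin{equation}\label{eq:T}
  2T\le\tau_M
  \qquad\text{and}\qquad
  \lambda\le\frac1{8T}~.
\end{equation}
The statements of \cite{taupin} correspond to $T=\mathcal T_{M,f}=\min(\tau_M/2,\fmin/(8\kappa))$, or to the limit $T\to\infty$ when this minimum is infinite.

\bigskip
Let $X\subset M$ be finite and at Hausdorff distance $\rho$ from $M$, and join two of its points when they are at most $r$ apart. For $f=1$, Bernstein, de Silva, Langford and Tenenbaum \cite{bernstein} build a short path in this graph by subdividing a geodesic and moving each subdivision point to a nearby point of $X$. The relative cost is of order $\rho/r$. Arias-Castro and Le Gouic \cite{legouic} remark that it drops to $\rho^2/r^2$ on convex domains, and leave the general curved case open. Bounds with a quadratic term are proved in \cite{procrustes} for manifolds isometric to a convex domain, and by Aaron and Bodart \cite{aaron} under a smoothness assumption on geodesics. Taupin \cite{taupin} obtains a total error of order $r^2/T^2+\rho^2/r^2$ for all $M$ and $f$ as above.

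The difficulty in that proof is that moving a vertex changes the length of a polygon at first order, in proportion to the turning angle at the vertex. To control these angles, Taupin proves that conformal geodesics have reach at least $\mathcal T_{M,f}$, using both directions of the metric characterization of the reach \cite{blw}. He then invokes the $\mathcal C^{1,1}$ regularity of curves of positive reach, bounds the angle between consecutive chords, and sums by parts an expansion taken from \cite{aaron}.

All of these steps disappear if no vertex is moved. Suppose that $f=1$ and inscribe a polygon with sides of length $\ell$ in an arbitrary path of $M$. The midpoint of a side $[a,b]$ is within $e=\rho+O(\ell^2/T)$ of some $p\in X$, and the parallelogram law gives
\[
  \|a-p\|+\|p-b\|\le\sqrt{\ell^2+4e^2}\le\Bigl(1+\frac{2e^2}{\ell^2}\Bigr)\ell~.
\]
Make such a detour on every side, then delete the original interior vertices, which can only shorten the polygon. What remains is a path through $X$, and for $\ell$ of order $r$ its relative cost is of order $r^2/T^2+\rho^2/r^2$. This use of two interlaced sets of vertices is reminiscent of Birkhoff's curve shortening \cite{birkhoff}.

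In Section~\ref{sec:segments} we state three facts about segments that carry this argument over to a general $f$. The only outside results they use are two basic properties of $\pi$ due to Federer \cite{federer}. Section~\ref{sec:polygonal} derives the approximation theorem, Theorem~\ref{thm:main}. In Section~\ref{sec:random} we recover the convergence rates of \cite{taupin} for random ball graphs and then improve them, since a detour may leave from anywhere in the middle third of a side. Complete proofs are in the appendices, and the whole proof of Theorem~\ref{thm:main} is Appendix~\ref{app:det}.

\section{Conformal Length of Segments}
\label{sec:segments}

For $a,b\in\RR^N$, we denote the conformal length of the segment $[a,b]$ by
\[
  w(a,b)=\|a-b\|\int_0^1f\bigl((1-t)a+tb\bigr)\dd t~.
\]
The \emph{middle third} of $[a,b]$ consists of the points $(1-t)a+tb$ with $\frac13\le t\le\frac23$. The first two lemmas do not involve $M$. They replace the triangle inequality and the parallelogram law.

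\begin{lemma}[Straightening]\label{lem:straight}
If a Lipschitz path $\gamma$ from $a$ to $b$ in $\RR^N$ stays within distance $r$ of $a$, then
\[
  w(a,b)\le\sqrt{1+\lambda^2r^2}\;|\gamma|_f~.
\]
\end{lemma}

\begin{lemma}[Detour]\label{lem:detour}
If $\ell=\|a-b\|>0$ and $p$ is within distance $e$ of the middle third of $[a,b]$, then
\[
  w(a,p)+w(p,b)\le(1+\lambda e)\Bigl(1+\frac{9e^2}{4\ell^2}\Bigr)w(a,b)~.
\]
\end{lemma}

Lemma~\ref{lem:straight} follows from the classical calibration method: we write down a function that increases by $w(a,b)$ between $a$ and $b$ and whose slope barely exceeds $f$. Lemma~\ref{lem:detour} is a computation in the triangle $apb$. The reach enters only through the third lemma.

\begin{lemma}[Projection]\label{lem:proj}
Let $a,b\in M$ with $\ell=\|a-b\|\le T$. Then every point of $[a,b]$ is within distance $\ell^2/(12T)$ of $M$, and
\[
  w(a,b)\ge\Bigl(1-\frac{\ell^2}{16T^2}\Bigr)D_{M,f}(a,b)~.
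\]
\end{lemma}

The first assertion is a standard kind of estimate, see \cite{attali,blw}. The second is obtained by projecting the segment onto $M$, in the way Arias-Castro and Chau \cite{chau} compare the metrics of two nearby surfaces. Since $M$ is connected, any two of its points are linked by a chain in $M$ with steps at most $T$, so the lemma also shows that $D_{M,f}$ is finite. The three lemmas are proved in Appendix~\ref{app:segments}.

\section{Approximation on the Ball Graph}
\label{sec:polygonal}

\subsection{The Estimator}

The estimator of \cite{taupin} evaluates $w$ on each edge by the trapezoidal rule with $q$ nodes.

\begin{definition}\label{def:estimator}
For an integer $q\ge2$ and $a,b\in\RR^N$, let $z_j=a+\frac j{q-1}(b-a)$ and
\[
  w_q(a,b)=\frac{\|a-b\|}{q-1}\sum_{j=1}^{q-1}\frac{f(z_{j-1})+f(z_j)}2~.
\]
Set also $w_\infty=w$. Given a finite set $X\subset M$, a threshold $r>0$ and a resolution $q\in\{2,\dots,\infty\}$, define for $x,y\in M$
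\[
  \widehat D_{X,f}(x,y)=\min\sum_kw_q(x_k,x_{k+1})~,
\]
where the minimum runs over the finite sequences in $X\cup\{x,y\}$ that go from $x$ to $y$ with steps $\|x_k-x_{k+1}\|\le r$, and is $+\infty$ if there is none. The relative error is
\[
  \Err(X)=\sup_{x\ne y\in M}\biggl|1-\frac{\widehat D_{X,f}(x,y)}{D_{M,f}(x,y)}\biggr|~.
\]
\end{definition}

In \cite{taupin} this error is written $l_{\infty,M}(\widehat D_{X,f}|D_{M,f})$. The trapezoidal rule contributes to it the term
\[
  \varepsilon_q=\frac{r}{32T(q-1)}~,\qquad\text{with }\varepsilon_\infty=0~.
\]

\subsection{The Approximation Theorem}

\begin{theorem}\label{thm:main}
Let $X\subset M$ be finite, let $\rho=\sup_{x\in M}d(x,X)$ and let $q\in\{2,\dots,\infty\}$. If $r>0$ satisfies $4\rho\le r\le T$, then
\[
  \Err(X)\le\varepsilon_q+\frac{r^2}{16T^2}+25\,\frac{\rho^2}{r^2}~.
\]
\end{theorem}

This is \cite[Theorem~3.5]{taupin} under the same hypotheses, with $\frac1{16}$ and $25$ in place of $\frac18$ and $56$. We deduce it from a statement that isolates what is needed from the point cloud.

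\begin{proposition}\label{prop:chords}
Let $X\subset M$ be finite, $q\in\{2,\dots,\infty\}$, $0<r\le T$ and $0\le e\le\frac5{18}r$. Assume that whenever $a,b\in M$ and $\|a-b\|=r/3$, some point of $X$ is within distance $e$ of the middle third of $[a,b]$. Then for all $x\ne y\in M$,
\[
  1-\varepsilon_q-\frac{r^2}{16T^2}
  \;\le\;\frac{\widehat D_{X,f}(x,y)}{D_{M,f}(x,y)}
  \;\le\;1+\varepsilon_q+\frac{r^2}{28T^2}+23\,\frac{e^2}{r^2}~.
\]
\end{proposition}

As in \cite{bernstein,taupin}, the lower bound comes from summing a local comparison, here Lemma~\ref{lem:proj}, over the edges of a path. For the upper bound we inscribe a polygon in a path of $M$ (Lemma~\ref{lem:straight}), insert a point of $X$ in each side (Lemma~\ref{lem:detour}) and delete the old vertices (Lemma~\ref{lem:straight} again). Theorem~\ref{thm:main} is the case $e=\rho+r^2/(108T)$. The details are in Appendix~\ref{app:main}.

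\section{Rates for Random Point Clouds}
\label{sec:random}

We now let $X_n$ consist of $n$ independent points drawn from a measure of the following type.

\begin{definition}
Let $d\ge2$ and $L>0$. A probability measure $\mu$ with support $M$ is \emph{$d$-standard with scale $L$} if every open ball of radius $s\le L$ centered on $M$ has mass at least $(s/L)^d$.
\end{definition}

The graph may be disconnected, so we study the truncated risk $R_n=\EE[\min(1,\Err(X_n))]$. It dominates the risk used in \cite{taupin}, where the difference of the two distances is divided by the larger one. Below, ``$n$ large'' means larger than a constant depending only on $L$, $T$ and $d$.

\subsection{Rates from the Hausdorff Distance}

Theorem~\ref{thm:main} and the usual covering argument give \cite[Theorem~4.2]{taupin}, with the same parameters and with $11$ and $7$ in place of $16$ and $8$.

\begin{corollary}\label{cor:rates}
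Let $\mu$ be $d$-standard with scale $L$, let $u=\frac LT\bigl(\frac{\log n}n\bigr)^{1/d}$ and let $n$ be large.
\begin{itemize}
  \item If $r=8T\sqrt u$ and $q\ge1+4T/r$, then $R_n\le11u$.
  \item If $r=8Tu^{2/3}$ and $q=2$, then $R_n\le7u^{2/3}$.
\end{itemize}
\end{corollary}

\subsection{A Nearly Minimax Rate}

Proposition~\ref{prop:chords} does not ask for a sample point in every ball of radius $e$. It asks for one in every tube of radius $e$ and length $r/9$ along a chord. When $e$ is a suitable multiple of $r^2/T$, such a tube has mass at least of order $re^{d-1}\asymp r^{2d-1}$, which allows a smaller threshold.

\begin{theorem}\label{thm:sharp}
Let $\mu$ be $d$-standard with scale $L$, and let
\[
  v=\biggl(16\,\frac{L^d}{T^d}\,\frac{\log n}n\biggr)^{\frac1{d-1/2}}~,\qquad
  r=9T\sqrt v~,\qquad q\ge1+\frac{4T}r~.
\]
Then $R_n\le14v$ for $n$ large.
\end{theorem}

For $f=1$ and integers $2\le d\le N$, Taupin \cite[Theorem~4.6]{taupin} shows that every estimator has worst-case risk at least of order $n^{-1/(d-1/2)}$ over the $d$-standard measures with given bounds on the scale and the reach, and he leaves the minimax rate open. Theorem~\ref{thm:sharp} shows that his exponent is the right one. Thin strips and ellipses have been used in a similar spirit for random graphs in the plane \cite{diaz,frieze}. Both results of this section are proved in Appendix~\ref{app:prob}.

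\section{Conclusion}

The quadratic error bound for ball graphs follows from three estimates on segments, and positive reach serves only to keep short chords near the domain and to project them back onto it. The reach bound for conformal geodesics \cite[Proposition~2.4]{taupin} remains of independent interest, but it is neither used nor reproved here. We have not determined whether the logarithm in Theorem~\ref{thm:sharp} is necessary.

\appendix

\section{Deterministic Proofs}
\label{app:det}

\subsection{Estimates on Segments}
\label{app:segments}

We use Stewart's identity twice. It is checked by expanding the squares, and says that for $m=(1-t)a+tb$ and any point $p$,
\begin{equation}\label{eq:stewart}
  (1-t)\|p-a\|^2+t\|p-b\|^2=\|p-m\|^2+t(1-t)\|a-b\|^2~.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:straight}]
We may assume that $a\ne b$. Let $\nu=(b-a)/\|b-a\|$ and $g(s)=f(a+s\nu)$. To a point $z$ attach the coordinates $s=\langle z-a,\nu\rangle$ and $h=\|z-a-s\nu\|$. The map $z\mapsto(s,h)\in\RR^2$ is $1$-Lipschitz, and $s^2+h^2=\|z-a\|^2$. Consider the $\mathcal C^1$ function
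\[
  \Phi(s,h)=\int_0^sg(\sigma)\dd\sigma-\kappa sh~,
\]
which equals $0$ at the coordinates of $a$ and $w(a,b)$ at those of $b$. As $f$ is positive and $\kappa$-Lipschitz, $-\kappa h\le g(s)-\kappa h\le f(z)$. Hence, at the coordinates of any point $z$ of $\gamma$,
\[
  \|\nabla\Phi\|^2=\bigl(g(s)-\kappa h\bigr)^2+\kappa^2s^2
  \le f(z)^2+\kappa^2(h^2+s^2)
  \le(1+\lambda^2r^2)f(z)^2~.
\]
Integrating the derivative of $\Phi$ along $\gamma$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detour}]
Choose $m=(1-t)a+tb$ with $\frac13\le t\le\frac23$ and $\|p-m\|\le e$, and set $\alpha=\|p-a\|$ and $\beta=\|p-b\|$. By the Cauchy--Schwarz inequality, \eqref{eq:stewart} and $t(1-t)\ge\frac29$,
\begin{equation}\label{eq:euclid}
  (\alpha+\beta)^2\le\frac{\alpha^2}t+\frac{\beta^2}{1-t}
  =\ell^2+\frac{\|p-m\|^2}{t(1-t)}~,
  \qquad\text{so}\qquad
  \alpha+\beta\le\Bigl(1+\frac{9e^2}{4\ell^2}\Bigr)\ell~.
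\end{equation}
Let $F_1$, $F_2$ and $F=tF_1+(1-t)F_2$ be the means of $f$ over $[a,m]$, $[m,b]$ and $[a,b]$. Moving one endpoint of a segment by a distance $s$ changes the mean of $f$ by at most $\kappa s/2$. Therefore $|F_1-F_2|\le\kappa\ell/2$ and
\begin{align*}
  w(a,p)+w(p,b)
  &\le\alpha\Bigl(F_1+\frac{\kappa e}2\Bigr)+\beta\Bigl(F_2+\frac{\kappa e}2\Bigr)\\
  &=(\alpha+\beta)\Bigl(F+\frac{\kappa e}2\Bigr)+\bigl((1-t)\alpha-t\beta\bigr)(F_1-F_2)~.
\end{align*}
Since $|\alpha-t\ell|\le e$ and $|\beta-(1-t)\ell|\le e$, we have $|(1-t)\alpha-t\beta|\le e$. The last term is thus at most $\kappa e\ell/2\le(\alpha+\beta)\kappa e/2$, and the total is at most $(\alpha+\beta)(F+\kappa e)\le(\alpha+\beta)(1+\lambda e)F$. We conclude with \eqref{eq:euclid} and $w(a,b)=\ell F$.
\end{proof}

For the third lemma we need the following facts \cite[Theorem~4.8, (7) and (8)]{federer}, written with the lower bound $2T$ on the reach. If $d(z,M)<2T$ and $c\in M$, then
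\begin{equation}\label{eq:federer}
  \langle z-\pi(z),c-\pi(z)\rangle\le\frac{d(z,M)}{4T}\,\|c-\pi(z)\|^2~.
\end{equation}
Moreover, for $\sigma<2T$, the map $\pi$ is $(1-\frac\sigma{2T})^{-1}$-Lipschitz on $\{z:d(z,M)\le\sigma\}$.

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let $z=(1-t)a+tb$ with $t\in[0,1]$, and let $s=d(z,M)$, so that $s\le\ell\le T$. Average \eqref{eq:federer} over $c=a$ and $c=b$ with weights $1-t$ and $t$. By \eqref{eq:stewart},
\[
  s^2\le\frac s{4T}\bigl(s^2+t(1-t)\ell^2\bigr)\le\frac{s^2}4+\frac{s\ell^2}{16T}~.
\]
Hence $s\le\sigma$, where $\sigma=\ell^2/(12T)$. The image of $[a,b]$ under $\pi$ is then a Lipschitz path from $a$ to $b$ in $M$, along which $f(\pi(z))\le(1+\lambda\sigma)f(z)$. Its conformal length gives
\[
  D_{M,f}(a,b)\le\frac{1+\lambda\sigma}{1-\frac\sigma{2T}}\,w(a,b)~.
\]
By \eqref{eq:T}, the inverse of this factor is at least $1-\frac\sigma{2T}-\lambda\sigma\ge1-\frac{5\ell^2}{96T^2}\ge1-\frac{\ell^2}{16T^2}$.
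\end{proof}

\subsection{Paths in the Ball Graph}
\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:chords}]
The weight $w_q(a,b)$ is obtained from $w(a,b)$ by evaluating $f$ at the nearest node $z_j$ instead of the current point of $[a,b]$. The mean distance to that node is $\|a-b\|/(4(q-1))$, and $\kappa\le\fmin/(8T)$. Therefore
\begin{equation}\label{eq:quadrature}
  |w_q(a,b)-w(a,b)|\le\varepsilon_q\,w(a,b)
  \qquad\text{whenever }\|a-b\|\le r~.
\end{equation}

\medskip\noindent\emph{Lower bound.}
By \eqref{eq:quadrature} and Lemma~\ref{lem:proj}, every edge $(a,b)$ of the graph satisfies $w_q(a,b)\ge\bigl(1-\varepsilon_q-\frac{r^2}{16T^2}\bigr)D_{M,f}(a,b)$. Sum over the edges of a path and apply the triangle inequality for $D_{M,f}$.

\medskip\noindent\emph{Upper bound: inscribing a polygon.}
Let $\gamma$ be any Lipschitz path from $x$ to $y$ in $M$. Set $a_0=x$, and let $a_k$ be the first point of $\gamma$ after $a_{k-1}$ at distance $r/3$ from $a_{k-1}$, as long as there is one. Since $\gamma$ has finite length, this stops at some $a_K$ with $K\ge0$. These points cut $\gamma$ into $K+1$ arcs, each staying within $r/3$ of its starting point. By Lemma~\ref{lem:straight},
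\begin{equation}\label{eq:inscribe}
  \sum_{k=1}^Kw(a_{k-1},a_k)+w(a_K,y)\le\sqrt{1+\lambda^2r^2}\;|\gamma|_f~.
\end{equation}

\medskip\noindent\emph{Inserting points of $X$.}
For $1\le k\le K$, choose $p_k\in X$ within $e$ of the middle third of $[a_{k-1},a_k]$. Set $p_0=x$ and $p_{K+1}=y$. Applying Lemma~\ref{lem:detour} with $\ell=r/3$ to the first $K$ terms of \eqref{eq:inscribe} and regrouping, we get
\begin{equation}\label{eq:insert}
  \sum_{k=0}^K\bigl(w(p_k,a_k)+w(a_k,p_{k+1})\bigr)
  \le(1+\lambda e)\Bigl(1+\frac{81e^2}{4r^2}\Bigr)\sqrt{1+\lambda^2r^2}\;|\gamma|_f~.
\end{equation}

\medskip\noindent\emph{Deleting the old vertices.}
Every segment in \eqref{eq:insert} has length at most $\max(\frac29r+e,\frac13r)\le\frac12r$. The broken line $p_k,a_k,p_{k+1}$ thus has length at most $r$. It follows that $\|p_k-p_{k+1}\|\le r$ and, by Lemma~\ref{lem:straight},
\[
  w(p_k,p_{k+1})\le\sqrt{1+\lambda^2r^2}\,\bigl(w(p_k,a_k)+w(a_k,p_{k+1})\bigr)~.
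\]
The sequence $(p_0,\dots,p_{K+1})$ is admissible in Definition~\ref{def:estimator}. Using \eqref{eq:quadrature} and \eqref{eq:insert} and taking the infimum over $\gamma$,
\[
  \frac{\widehat D_{X,f}(x,y)}{D_{M,f}(x,y)}
  \le(1+\varepsilon_q)(1+\lambda^2r^2)(1+\lambda e)\Bigl(1+\frac{81e^2}{4r^2}\Bigr)~.
\]

\medskip\noindent\emph{Conclusion.}
The product of the first three factors is at most $\frac{33}{32}\cdot\frac{65}{64}\cdot\frac{25}{24}<\frac{11}{10}$. Expanding one factor at a time, and then using $\lambda e\le\lambda^2r^2+\frac{e^2}{4r^2}$ and $\lambda\le\frac1{8T}$, we bound the whole product by
\[
  1+\varepsilon_q+\frac{11}{10}\Bigl(\lambda^2r^2+\lambda e+\frac{81e^2}{4r^2}\Bigr)
  \le1+\varepsilon_q+\frac{11}{10}\Bigl(\frac{r^2}{32T^2}+\frac{41e^2}{2r^2}\Bigr)~.
\]
This proves the upper bound, as $\frac{11}{320}<\frac1{28}$ and $\frac{451}{20}<23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
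Let $e=\rho+\frac{r^2}{108T}$, so that $e\le\frac r4+\frac r{108}\le\frac5{18}r$. If $a,b\in M$ are $r/3$ apart, their midpoint is within $\frac{r^2}{108T}$ of $M$ by Lemma~\ref{lem:proj}, hence within $e$ of $X$. So Proposition~\ref{prop:chords} applies. The inequality $(A+B)^2\le\frac{13}{12}A^2+13B^2$ gives
\[
  23\,\frac{e^2}{r^2}=23\Bigl(\frac\rho r+\frac r{108T}\Bigr)^2\le25\,\frac{\rho^2}{r^2}+\frac{r^2}{39T^2}~,
\]
and the theorem follows from $\frac1{28}+\frac1{39}<\frac1{16}$.
\end{proof}

\section{Probabilistic Proofs}
\label{app:prob}

For $0<\delta\le L$, let $Z_\delta$ be a maximal subset of $M$ whose points are at least $2\delta$ apart. The open balls of radius $\delta$ around these points are disjoint, so $|Z_\delta|\le(L/\delta)^d$. By maximality, every point of $M$ is within $2\delta$ of $Z_\delta$. Note also that $X_n$ misses a given set of mass at least $4\log(n)/n$ with probability at most $n^{-4}$.

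\subsection{Covering by Balls}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Take $\delta=Tu=L(\log(n)/n)^{1/d}$ with $n$ large. Then $|Z_\delta|\le n$, and each ball of radius $2\delta$ centered on $Z_\delta$ has mass at least $2^d\log(n)/n\ge4\log(n)/n$. With probability at least $1-n^{-3}$ all these balls meet $X_n$, and then $\rho\le4Tu$. On this event, both choices of $r$ satisfy $4\rho\le r\le T$ for $n$ large. Theorem~\ref{thm:main} bounds $\Err(X_n)$ in the two cases by
\[
  \Bigl(\frac12+4+\frac{25}4\Bigr)u
  \qquad\text{and}\qquad
  \Bigl(\frac14+\frac{25}4\Bigr)u^{2/3}+4u^{4/3}~.
\]
The complementary event adds at most $n^{-3}$ to $R_n$, which gives both bounds for $n$ large.
\end{proof}

\subsection{Covering by Tubes}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\delta=Tv$, with $n$ large enough that $\delta\le L$, $r\le T$ and $6\delta\le\frac5{18}r$. The choice of $v$ and $r$ gives
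\begin{equation}\label{eq:choice}
  \frac{r^2}{108T}\le\delta
  \qquad\text{and}\qquad
  \frac r{36\delta}\Bigl(\frac\delta L\Bigr)^d=\frac1{4\sqrt v}\Bigl(\frac{Tv}L\Bigr)^d=\frac{4\log n}n~.
\end{equation}
For $a',b'\in Z_\delta$, let $U(a',b')$ be the set of points within $4\delta$ of the middle third of $[a',b']$. By \eqref{eq:choice}, $|Z_\delta|\le n/\sqrt v$. As $d\ge2$, we have $1/v=O(n^{2/3})$, so there are at most $n^3$ such tubes for $n$ large. With probability at least $1-1/n$, the sample $X_n$ therefore meets every one of them that has mass at least $4\log(n)/n$. We work on this event.

Let $a,b\in M$ be $r/3$ apart, and choose $a',b'\in Z_\delta$ within $2\delta$ of $a$ and $b$. Corresponding points of $[a,b]$ and $[a',b']$ are within $2\delta$ of each other. The middle third of $[a,b]$ has length $r/9$, so it contains at least $r/(36\delta)$ points spaced $4\delta$ apart. By Lemma~\ref{lem:proj} and \eqref{eq:choice}, projecting them onto $M$ moves each by at most $\delta$. The open balls of radius $\delta$ around the projections are thus disjoint and contained in $U(a',b')$. By \eqref{eq:choice} this tube has mass at least $4\log(n)/n$, so it contains a point of $X_n$. That point is within $6\delta$ of the middle third of $[a,b]$.

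Proposition~\ref{prop:chords} now applies with $e=6\delta$. Since $r^2/T^2=81v$, $e^2/r^2=\frac49v$ and $\varepsilon_q\le\frac{81}{128}v$,
\[
  \Err(X_n)\le\biggl(\frac{81}{128}+\max\Bigl(\frac{81}{16},\,\frac{81}{28}+\frac{92}9\Bigr)\biggr)v\le13.8\,v~.
\]
Hence $R_n\le13.8\,v+1/n\le14v$ for $n$ large.
\end{proof}

\end{document}
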